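\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bC}{\mathbb{C}}
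\newcommand{\bF}{\mathbb{F}}

\title{Terminal orders of arbitrary degree on excellent surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chan and Ingalls determined the local structure of terminal orders on arithmetic surfaces when the degree is a prime $>5$ and the residue field has enough roots of unity and trivial Brauer group. We remove all of these restrictions, keeping only the standing hypothesis that the order of the Brauer class is prime to the residue characteristic, and we prove a converse. The terminal orders are precisely certain triangular matrix algebras over noncommutative regular local rings, so they always have global dimension two. These local rings are all constructed explicitly from crossed products.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A point on a normal excellent surface is terminal exactly when its local ring is regular. The minimal model program for orders, introduced by Chan and Ingalls in \cite{CI05}, has its own notion of a terminal singularity, defined by discrepancies that take ramification into account. In this paper we show that this notion too is a regularity condition, whatever the residue field.

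To be precise, let $R$ be an excellent noetherian two-dimensional normal Hensel local domain with fraction field $K$ and residue field $\kappa$. A normal $R$-order $\Lambda$ has a localised Brauer class $(\beta,g_\fp)$, consisting of its class $\beta\in\Br K$ and the number $g_\fp$ of simple $\Lambda_\fp$-modules at each height one prime $\fp$. Whether $\Lambda$ is terminal depends only on these data (Definition~\ref{def:terminal}). The theory is set up in \cite{CI24} for classes $\beta$ whose order is invertible in $R$. We keep that hypothesis, and say nothing about other classes.

For surfaces over an algebraically closed field, terminal orders were classified in \cite{CI05}. Their centres are smooth, and they are triangular matrix algebras over symbols. For finite $\kappa$ and prime index $m>5$, the terminal localised Brauer classes were found in \cite{CI24}, where it was discovered that the centre may be singular. Building on that list, \cite[Theorem~1.1]{CI22} describes terminal orders of prime degree $m>5$ in terms of symbols and shows that they have global dimension two, assuming that $\kappa$ contains a primitive $m$-th root of unity and $\Br\kappa=0$. For general index, the classification was left open in \cite{CI24}, even for regular $R$.

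Call a maximal $R$-order $\Delta$ a \emph{regular local order} if it has global dimension two and $\Delta/\rad\Delta$ is a division ring. Given a normal element $z\in\Delta$, let $\Delta_d(z)\subseteq M_d(\Delta)$ consist of the matrices whose entries below the diagonal lie in $z\Delta$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $R$ be an excellent noetherian two-dimensional normal Hensel local domain with arbitrary residue field, and let $\beta\in\Br K$ have order invertible in $R$.
\begin{enumerate}
\item A normal $R$-order $\Lambda$ with class $\beta$ is terminal if and only if
$$\Lambda\simeq M_n(\Delta)\quad\text{or}\quad\Lambda\simeq M_n(\Delta_d(z)),$$
where $\Delta$ is a regular local order and $z$ is a normal element lying in $\rad\Delta$ but not in $(\rad\Delta)^2$. In particular, every terminal order with class $\beta$ has global dimension two.
\item The class $\beta$ is represented by a regular local order $\Delta$ if and only if it is represented by a crossed product $S*_cG$ of the following kind. The ring $S$ is regular local with residue field $k$, the finite group $G$ acts faithfully on $S$ with $S^G=R$, the kernel of its action on $k$ has order invertible in $R$, the cocycle $c$ takes values in $S^\times$, and $k*_cG$ is simple. In this case $S*_cG$ is a full matrix algebra over $\Delta$.
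\end{enumerate}
\end{theorem}

As a consequence, orders on arithmetic surfaces can be resolved by maximal orders of global dimension two, for every index prime to the residue characteristics (Corollary~\ref{cor:resolution}). Examples~\ref{eg:nonsplit} and~\ref{eg:tangent} give terminal orders outside the families of \cite{CI22}.

The proof does not enumerate ramification data. In Section~\ref{sec:cover} we construct a Galois cover $S$ of $R$ on which $\beta$ is given by a cocycle of units, and observe that the terminal condition forces $S$ to be regular. In Section~\ref{sec:criterion} we show that $\beta$ is then terminal exactly when $k*_cG$ is simple. The link is that the same group-theoretic data compute both the ramification of $\beta$ along exceptional curves (Section~\ref{sec:crossed}) and the number of simple $k*_cG$-modules (Appendix). To pass from maximal to normal orders we use the uniqueness theorem of \cite{CI22}.

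Several ingredients have precedents. Over an algebraically closed field of characteristic zero, log terminal orders are related to crossed products by work of Artin \cite{Art86} and Reiten--Van den Bergh \cite{RV89}; see also \cite{CHI09,CI21}. For orders already known to have global dimension two, \cite{FIOS} gives a stack-theoretic version over algebraically closed fields of characteristic zero or at least seven. Our discrepancy estimate is a twisted form of the Reid--Tai age criterion \cite{Reid87}, and the count of simple modules adapts theorems of Schur and Reynolds \cite{Rey71}.

\section{Normal orders and regular local orders}\label{sec:orders}

This section fixes notation and collects the facts about orders that we need. Throughout the paper, $R,K,\kappa,\beta$ are as in Theorem~\ref{thm:main} and $X=\Spec R$. An integer is called \emph{invertible} if it is invertible in $R$. The index of $\beta$ is invertible, as it has the same prime factors as the order.

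A \emph{divisor over $R$} is a valuation $v\colon K^\times\twoheadrightarrow\bZ$ given by a prime divisor on a normal proper birational model of $X$. It is \emph{exceptional} if it is centred at the closed point. Otherwise it comes from a height one prime $\fp$, whose curve we denote by $C_\fp$. We write $\kappa(v)$ for the residue field and $e_v$ (or $e_\fp$) for the order of the ramification $a_v(\beta)\in H^1(\kappa(v),\bQ/\bZ)$.

An order $\Omega$ over the valuation ring $(O,\fp)$ of $v$ is \emph{normal} if its radical is principal on both sides. Suppose that $\Omega$ is normal, has class $\beta$, and has $g$ simple modules. The following facts are standard; see \cite[\S39]{Reiner} and \cite[\S2 and Appendix]{CI22}.
\begin{itemize}
\item[(O1)] The centre of $\Omega/\rad\Omega$ is a product of $g$ fields, each of degree $e_v$ over $\kappa(v)$.
\item[(O2)] We have $(\rad\Omega)^{e_vg}=\fp\Omega$, and $\Omega$ is maximal if and only if $g=1$. In that case every non-zero ideal is a power of the radical.
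\item[(O3)] Over the strict henselisation of $O$, a maximal $\Omega$ becomes a full matrix algebra over the ring of $e_v\times e_v$ matrices that are upper triangular modulo $\fp$.
\end{itemize}
An $R$-order is \emph{normal} if it is reflexive and normal at each height one prime. It is maximal if and only if it is reflexive and maximal at each height one prime \cite{AG60}.

The ring $R$ has a dualising complex, by \cite{Hin93} and Popescu's approximation theorem, so canonical divisors are defined. We pull back Weil divisors numerically, in the sense of Mumford.

\begin{definition}[{\cite[\S3]{CI24}}]\label{def:terminal}
Given a localised Brauer class $(\beta,g_\fp)$, put
$$\Theta=\sum_\fp\Bigl(1-\frac1{e_\fp g_\fp}\Bigr)C_\fp .$$
For an exceptional divisor $v$ on a model $f\colon Y\to X$, let $A_\Theta(v)$ be one plus its coefficient in $K_Y-f^*(K_X+\Theta)$. The class $(\beta,g_\fp)$, and any normal order with this class, is \emph{terminal} if $A_\Theta(v)>1/e_v$ for every exceptional $v$.
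\end{definition}

The difference $A_\Theta(v)-1/e_v$ is the b-discrepancy of \cite{CI24}. We do not require the $g_\fp$ to be invertible. We say that $\beta$ is terminal if the class with all $g_\fp=1$ is terminal. Effective divisors have effective pullback, so if $(\beta,g_\fp)$ is terminal then so is $\beta$.

If an order has global dimension at most two, then its finitely generated reflexive modules are projective (compare \cite[Proposition~3.5]{Ram69}). Indeed, a system of parameters of the centre is a regular sequence on such a module, and dividing by it raises the projective dimension by two.

\begin{lemma}\label{lem:local}\leavevmode
\begin{enumerate}
\item Let $\Delta$ be a regular local order. Then reflexive $\Delta$-modules are free, $K\Delta$ is a division algebra, and every maximal order with the same Brauer class is a full matrix algebra over $\Delta$.
\item Let $B$ be a reflexive order of global dimension two with $B/\rad B$ simple. Then $B$ is a full matrix algebra over a regular local order.
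\end{enumerate}
\end{lemma}
\begin{proof}
(1) Reflexive modules are projective, hence free because $\Delta$ is local. Applying this to a reflexive lattice in the simple $K\Delta$-module shows that $K\Delta$ is a division algebra. A maximal order in $M_r(K\Delta)$ preserves some reflexive $\Delta$-lattice $P$ in $(K\Delta)^r$, so it equals $\End_\Delta P\simeq M_r(\Delta)$.

(2) Since $R$ is Henselian, $B\simeq M_r(\Delta)$ with $\Delta$ local, and reflexive $\Delta$-modules are again free. A maximal order $\Delta'\supseteq\Delta$ is therefore free of rank one over $\Delta$. Thus $\Delta'=\End_\Delta\Delta'\simeq\Delta$ as $R$-algebras, and $\Delta$ is maximal.
\end{proof}

We will also use the following result, which holds in any degree.

\begin{theorem}[Chan--Ingalls {\cite[Proposition~2.5, Theorem~2.6]{CI22}}]\label{thm:CI}
Let $\Delta$ be a maximal $R$-order in a division algebra and $z\in\Delta$ a normal element. Suppose that $\Delta/z\Delta$ is hereditary and supported on a single curve $C_\fq$, and that $z$ generates $\rad\Delta_\fq$. Then $\Delta_d(z)$ is a normal order of global dimension two with $g_\fq=d$ and all other $g_\fp=1$. Every normal order with the same localised Brauer class is isomorphic to some $M_n(\Delta_d(z))$.
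\end{theorem}

\section{Ramification of crossed products}\label{sec:crossed}

Let $L/K$ be a finite Galois extension with group $G$, and let $S$ be the integral closure of $R$ in $L$. Then $S$ is again excellent, normal and Hensel local. We denote its maximal ideal by $\fn$, its residue field by $k$, and the kernel of the action of $G$ on $k$ by $I$.

\begin{definition}
We call $S$ a \emph{tame cover} of $R$ if $|I|$ is invertible. A tame cover is \emph{adapted} (to $\beta$) if its ramification index over every height one prime $\fp$ of $R$ is $e_\fp$.
\end{definition}

Assume that $S$ is tame, so that $k/\kappa$ is Galois with group $G/I$. Let $w$ be a divisor over $S$ lying above a divisor $v$ over $R$, with ramification index $\varepsilon_w$, decomposition group $G_w$ and inertia group $I_w$. Since $I_w\subseteq I$, the ramification at $w$ is tame. Hence $\kappa(w)/\kappa(v)$ is Galois with group $G_w/I_w$, and $I_w$ is cyclic of order $\varepsilon_w$, with the faithful character
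$$\theta_w\colon I_w\to\kappa(w)^\times,\qquad\theta_w(\sigma)=\sigma(t)/t\quad\text{where }w(t)=1.$$

Write $A_S(w)$ for the log discrepancy of an exceptional $w$ over $\Spec S$ with empty boundary, normalised as in Definition~\ref{def:terminal}. If $S$ is adapted and all $g_\fp=1$, the Riemann--Hurwitz formula says that $K_X+\Theta$ pulls back to $K_{\Spec S}$. The same formula at $w$ then gives
\begin{equation}\label{eq:RH}
A_S(w)=\varepsilon_wA_\Theta(v).
\end{equation}

Although $|G|$ need not be invertible, Maschke's theorem holds in the following form.

\begin{lemma}\label{lem:Maschke}
Let $S$ be a tame cover and $\Gamma$ an $S$-algebra. Let $\Omega=\bigoplus_{\gamma\in G}\Gamma u_\gamma$ be a crossed product in which $u_\gamma s=\gamma(s)u_\gamma$ for $s\in S$. Then $\Omega$ and $\Gamma$ have the same global dimension.
\end{lemma}
\begin{proof}
The trace $S\to R$ reduces to $|I|$ times the trace of $k/\kappa$, so some $s\in S$ has trace $1$. If $\phi$ is a $\Gamma$-linear section of a surjection of left $\Omega$-modules, then $\sum_\gamma u_\gamma s\phi u_\gamma^{-1}$ is an $\Omega$-linear section. Thus an $\Omega$-module has the same projective dimension over $\Omega$ as over $\Gamma$. Finally, every $\Gamma$-module $M$ is a summand of $\Omega\otimes_\Gamma M$.
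\end{proof}

For the rest of this section, suppose that $\beta$ is represented by a normalised $2$-cocycle $c$ of $G$ with values in $S^\times$. Put
$$B=S*_cG=\bigoplus_{\gamma\in G}Su_\gamma,\qquad u_\gamma u_{\gamma'}=c(\gamma,\gamma')u_{\gamma\gamma'}.$$
This is a reflexive $R$-order with class $\beta$. By Lemma~\ref{lem:Maschke}, $\bar B:=B/\fn B=k*_cG$ is semisimple, so $\rad B=\fn B$. The centraliser of $k$ in $\bar B$ is the twisted group algebra $k_c[I]$, on which $G$ acts by conjugation. The centre of $\bar B$ is therefore $k_c[I]^G$. In particular, the simple factors of $\bar B$ correspond to the $G$-orbits of simple factors of $k_c[I]$.

\begin{lemma}\label{lem:divides}
Let $O'$ be the integral closure in $L$ of the valuation ring of $v$, and $\fr$ its radical. Then $\Omega_v=O'*_cG$ is a normal order with radical $\fr\Omega_v$. The number
$$r_w:=\varepsilon_w/e_v$$
is an integer, and $B$ is maximal if and only if $S$ is adapted.
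\end{lemma}
\begin{proof}
The ideal $\fr$ is principal and $G$-stable, and $(O'/\fr)*_cG$ is semisimple by Lemma~\ref{lem:Maschke}. This proves the first claim. The $\varepsilon_w$-th power of $\fr\Omega_v$ is generated by a uniformiser of $v$, so by (O2), $r_w$ is the number of simple $\Omega_v$-modules. The remaining claims follow.
\end{proof}

To compute $r_w$, we need $k$ to be large enough. Let $\tilde I$ be the group of those elements $\lambda u_\sigma$, with $\lambda\in k^\times$ and $\sigma\in I$, whose left multiplication on $k_c[I]$ has determinant $1$. It is stable under conjugation by $G$.

\begin{assumption}\label{ass:large}
The field $k$ contains a primitive $N$-th root of unity, where $N=|I|^2$, and the natural map $\tilde I\to I$ is surjective.
\end{assumption}

This can always be arranged by replacing $S$ with a finite \'etale extension that is Galois over $R$ and inflating $c$. Doing so changes neither $I$ nor any ramification index.

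Suppose that Assumption~\ref{ass:large} holds. Then $\tilde I$ is a central extension of $I$ by $\mu_{|I|}$, and has order $N$. By Hensel's lemma we may identify the $N$-th roots of unity in $S$, $k$ and $\kappa(w)$. For $\gamma\in G$, define $m(\gamma)\in(\bZ/N)^\times$ by requiring $\gamma(\zeta)^{m(\gamma)}=\zeta$ for all $\zeta\in\mu_N$, and put
$$\gamma\star a=(u_\gamma au_\gamma^{-1})^{m(\gamma)}\qquad(a\in\tilde I).$$
This is an action of $G$ on the set $\tilde I$ which commutes with multiplication by $\mu_{|I|}$. It therefore descends to an action on the set $I$, and if $\gamma$ fixes one lift of $\sigma\in I$ then it fixes them all.

\begin{definition}\label{def:regular}
An element $\sigma\in I$ is \emph{$c$-regular} if every $\gamma\in G$ with $\gamma\star\sigma=\sigma$ also fixes the lifts of $\sigma$ to $\tilde I$.
\end{definition}

Proposition~\ref{prop:count} in the Appendix shows that $\bar B$ is simple if and only if $1$ is the only $c$-regular element. Ramification is governed by the same condition with $G_w$ in place of $G$. The subgroup in the next result is a form of Williamson's conductor group \cite{Wil63}.

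\begin{proposition}\label{prop:ram}
Under Assumption~\ref{ass:large}, the following hold for every divisor $w$ over $S$.
\begin{enumerate}
\item For $\gamma\in G$ and $\sigma\in I_w$, we have $\gamma\star\sigma\in I_{\gamma w}$ and $\theta_{\gamma w}(\gamma\star\sigma)=\theta_w(\sigma)$. In particular, $G_w$ fixes $I_w$ pointwise under $\star$.
\item The elements of $I_w$ whose lifts are fixed by $G_w$ form the subgroup of order $r_w$.
\end{enumerate}
\end{proposition}
\begin{proof}
Part (1) follows from $\theta_{\gamma w}(\gamma\sigma\gamma^{-1})=\gamma(\theta_w(\sigma))$ and the injectivity of $\theta_w$.

For (2), let $a\in\tilde I$ lift a generator of $I_w$. By (1) there is a homomorphism $\rho\colon G_w\to\mu_{|I|}$ with $\gamma\star a=\rho(\gamma)a$. Then $\gamma\star a^j=\rho(\gamma)^ja^j$, so it suffices to show that $|\rho(G_w)|=e_v$.

The algebra $k_c[I_w]=k[a]$ is a product of $\varepsilon_w$ copies of $k$, indexed by the eigenvalues $\lambda\in\mu_N$ of $a$. Conjugation by $u_\gamma$ takes the factor on which $a=\lambda$ to the factor on which $\gamma\star a=\lambda$. Hence every $G_w$-orbit of factors has size $|\rho(G_w)|$.

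Let $T\subseteq\kappa(w)$ be the image of $S$. It is Hensel local with residue field $k$, and $I_w$ acts trivially on it. The idempotents of $k_c[I_w]$ lift uniquely to the commutative algebra $T_c[I_w]$. Thus $\kappa(w)_c[I_w]$ is a product of $\varepsilon_w$ copies of $\kappa(w)$, permuted by $G_w$ in the same way. Its ring of $G_w$-invariants is therefore a product of fields of degree $|\rho(G_w)|$ over $\kappa(v)$. This ring is the centre of $\kappa(w)*_cG_w$, and $\Omega_v/\fr\Omega_v$ is a full matrix algebra over $\kappa(w)*_cG_w$. Now (O1) gives $|\rho(G_w)|=e_v$.
\end{proof}

\section{Terminal centres as tame quotient singularities}\label{sec:cover}

The goal of this section is the following result, which is used for both implications in Theorem~\ref{thm:main}(1).

\begin{theorem}\label{thm:cover}
Suppose either that $\beta$ is terminal, or that it is the class of a regular local order $\Delta$. Then there is a regular adapted cover $S$, and a cocycle $c$ with values in $S^\times$ which represents $\beta$, such that Assumption~\ref{ass:large} holds.
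\end{theorem}

We will build $S$ by repeated use of the cyclic covering trick, so we first need to control class groups.

\begin{lemma}\label{lem:finite}
Under either hypothesis of Theorem~\ref{thm:cover}, let $T$ be $R$, an adapted cover, or the strict henselisation of an adapted cover. Then $\Cl T$ is finite.
\end{lemma}
\begin{proof}
Suppose that $\beta$ is terminal. Then all log discrepancies of $R$ are positive, and by \eqref{eq:RH} so are those of any adapted cover. An excellent normal surface singularity with this property is rational \cite[Proposition~2.28]{Kol13}. Rationality passes to the strict henselisation, and rational surface singularities have finite class group \cite[Propositions~16.5 and~17.1]{Lip69}.

Now suppose that $\beta$ is the class of $\Delta$. It is enough to find a reflexive $T$-order $\Gamma$ of invertible degree and global dimension two, for we may then argue as in \cite{Her78}. The reduced trace makes $T$ a summand of $\Gamma$. Hence any reflexive $T$-module $M$ of rank one is a summand of the projective $\Gamma$-module $(\Gamma\otimes_TM)^{**}$. By Krull--Schmidt, $M$ is one of the finitely many indecomposable summands of the $T$-module $\Gamma$.

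For $T=R$, take $\Gamma=\Delta$. For an adapted cover $T=S$, we use a variant of the Rees construction in \cite[Chapter~5]{RV89}. Given a height one prime $\fp$ of $R$, put $e=e_\fp$, $P=\rad\Delta_\fp$, $\fr=\rad S_\fp$, and
$$\Gamma_\fp=\sum_{j\in\bZ}P^j\otimes\fr^{-j}\subseteq K\Delta\otimes_KL.$$
The summands depend only on $j$ modulo $e$. So $\Gamma_\fp$ is a $G$-stable $S_\fp$-order, equal to $\Delta_\fp\otimes S_\fp$ when $e=1$. These are therefore the localisations of a $G$-stable reflexive $S$-order $\Gamma=\bigcap_\fp\Gamma_\fp$.

In the matrix description (O3), the $(a,b)$ entry of $P^j$ is $\fp^{\lceil(j+a-b)/e\rceil}$. Since $\fp S_\fp=\fr^e$, the $(a,b)$ entry of $\Gamma_\fp$ is $\fr^{a-b}$. Such an order is conjugate to a full matrix algebra. Hence $\Gamma_\fp$ is Azumaya over $S_\fp$, and $\Gamma_\fp/\fr\Gamma_\fp$ is semisimple.

The skew group ring $\Omega=\Gamma*G$ is a reflexive $R$-order in $K\Delta\otimes_K\End_KL$. By Lemma~\ref{lem:Maschke}, $\Omega_\fp$ is normal with radical $\fr\Omega_\fp$, so it is maximal by (O2). Lemma~\ref{lem:local} now shows that $\Omega$ is a full matrix algebra over $\Delta$. Applying Lemma~\ref{lem:Maschke} again, we see that $\Gamma$ has global dimension two. This persists after strict henselisation, which is faithfully flat and commutes with forming the radical.
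\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Let $T$ be as in Lemma~\ref{lem:finite}, $E$ a Weil divisor on $\Spec T$, and $n$ an invertible integer. Then there are an invertible integer $m$, a divisor $E'$ and a rational function $f$ with
\begin{equation}\label{eq:root}
\dv f=m(E-nE').
\end{equation}
Indeed, $\Cl T$ is the direct sum of a group of invertible order and an $n$-divisible group.

We enlarge covers in two ways. One is by a finite \'etale extension that is Galois over $R$. The other is by a Kummer extension of invertible exponent, obtained by adjoining roots of unity and then roots of a finite Galois-stable set of functions. Both operations preserve tameness.

\emph{Step 1: an adapted cover.} For each $\fp$ with $e_\fp>1$, use \eqref{eq:root} on $R$ to find $f$ with $\dv f=m(C_\fp-e_\fp E')$. Adjoining the $me_\fp$-th roots of $f$ produces ramification index $e_\fp$ at $\fp$ and $1$ at all other height one primes. The compositum of these extensions gives an adapted cover $S$.

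\emph{Step 2: splitting $\beta$.} If $w$ lies over a height one prime $\fp$, then $a_w(\beta_L)$ is $e_\fp$ times the restriction of $a_\fp(\beta)$, and so is zero. By Lemma~\ref{lem:finite} and Proposition~\ref{prop:Brauer}, $\beta$ splits over the fraction field of the strict henselisation of $S$. After an \'etale enlargement we may thus assume that $\beta$ is represented by a cocycle $c$ of $G$ with values in $L^\times$.

\emph{Step 3: $\dv c$ is a coboundary.} By Shapiro's lemma, $H^1(G,\Div S)=0$ and $H^2(G,\Div S)=\bigoplus_\fp H^2(G_w,\bZ)$, where one $w$ is chosen over each $\fp$. The component of $\dv c$ at $\fp$ is the class of $w(c|_{G_w})$.

Let $v$ be the valuation of $\fp$, let $K_v\subseteq L_w$ be the completions, and put $F=L_wK_v^{\rm nr}$. The class $\beta$ splits over the maximal unramified extension $K_v^{\rm nr}$. By definition, $a_v(\beta)$ is its image under $v$ in $H^2(\Gal(K_v^{\rm nr}/K_v),\bZ)$. The normalised valuation of $F$ restricts to $w$ on $L_w$ and to $e_\fp v$ on $K_v^{\rm nr}$. Hence $w(c|_{G_w})$ and $e_\fp a_v(\beta)=0$ have the same inflation to $\Gal(F/K_v)$. Inflation is injective on $H^2(-,\bZ)=\Hom(-,\bQ/\bZ)$, so the component vanishes. Thus $\dv c=\delta D$ for a $1$-cochain $D=(D_\gamma)$ with values in $\Div S$.

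\emph{Step 4: a cocycle of units.} Let $n$ be the order of $\beta$. As $H^2(G,L^\times)$ embeds in $\Br K$, we have $c^n=\delta b$ for a $1$-cochain $b$ with values in $L^\times$. Then $nD-\dv b$ is a $1$-cocycle, so it equals $\delta E$ for a divisor $E$. Choose $m,E',f$ as in \eqref{eq:root} and put $D'=D-\delta E'$. We obtain
$$\delta D'=\dv c,\qquad mnD'_\gamma=\dv h_\gamma,\quad\text{where }h_\gamma=b_\gamma^m\,\gamma(f)/f.$$
Adjoin the $mn$-th roots of all conjugates of all the $h_\gamma$. Their divisors are divisible by $mn$, so this extension is unramified in codimension one and the new cover is still adapted. A root $t_\gamma$ of $h_\gamma$ has as its divisor the pullback of $D'_\gamma$. After inflating $c$ and $t$ to the new Galois group, the cocycle $c/\delta t$ has trivial divisor, so its values are units. A last \'etale enlargement secures Assumption~\ref{ass:large}.

\emph{Step 5: regularity.} If $\beta$ is terminal, then \eqref{eq:RH} and Lemma~\ref{lem:divides} give
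$$A_S(w)>\varepsilon_w/e_v=r_w\geq1$$
for every exceptional $w$. Exceptional curves on the minimal resolution have log discrepancy at most $1$, so there are none and $S$ is regular (see \cite[Theorem~2.29]{Kol13}).

If instead $\beta$ is the class of $\Delta$, then $S*_cG$ is maximal by Lemma~\ref{lem:divides}, so it is a full matrix algebra over $\Delta$. Lemma~\ref{lem:Maschke} shows that $S$ has global dimension two.
\end{proof}

\section{Terminal crossed products}\label{sec:criterion}

Throughout this section, $S$ is a regular adapted cover, $c$ is a cocycle of units representing $\beta$, and Assumption~\ref{ass:large} holds. For a height one prime $\fp$ of $R$, let $f_\fp\in S$ generate the product of the primes above $\fp$. Then $C_\fp$ pulls back to $e_\fp\dv f_\fp$. By \eqref{eq:RH}, the class $(\beta,g_\fp)$ is terminal if and only if
\begin{equation}\label{eq:terminal}
A_S(w)-\sum_\fp\Bigl(1-\frac1{g_\fp}\Bigr)w(f_\fp)>r_w\quad\text{for all exceptional }w.
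\end{equation}

\begin{theorem}\label{thm:criterion}
The class $(\beta,g_\fp)$ is terminal if and only if both of the following hold.
\begin{enumerate}
\item The algebra $\bar B=k*_cG$ is simple.
\item At most one prime $\fp$ has $g_\fp>1$, and for that prime $f_\fp\notin\fn^2$.
\end{enumerate}
\end{theorem}

We prepare for the proof with two lemmas. Recall that for any regular system of parameters $x,y$ of $S$ and any exceptional $w$,
\begin{equation}\label{eq:lc}
A_S(w)\geq w(x)+w(y),
\end{equation}
because a normal crossing pair is log canonical. Given coprime positive integers $a,b$, the ideals $(x^iy^j:ai+bj\geq l)$ define the \emph{monomial} divisor with weights $(a,b)$. It is obtained by repeatedly blowing up nodes of the total transform of $xy=0$. Its log discrepancy is $a+b$ and its residue field is $k(x^b/y^a)$.

Let $\sigma\in I$ have order $r$. Since $r$ is invertible and $\sigma$ fixes $\mu_r\subset S$, the ring $S$ is the direct sum of the eigenspaces of $\sigma$. So there is a regular system of parameters consisting of eigenvectors, and every element of $k$ lifts to an invariant. The two eigenvalues generate $\mu_r$, since an automorphism of invertible order that is trivial on the associated graded ring is trivial.

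\begin{lemma}\label{lem:monomial}
Let $w$ be exceptional, let $\sigma\in I_w$ have order $r$, and put $\zeta=\theta_w(\sigma)$. Let $x,y$ be a regular system of parameters consisting of eigenvectors of $\sigma$.
\begin{enumerate}
\item If $f\in L^\times$ and $\sigma(f)=\zeta^if$, then $w(f)\equiv i\pmod r$.
\item Either $w$ is monomial in $x,y$, or $A_S(w)\geq w(x)+w(y)+r$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) holds because $\sigma(f)/f$ has residue $\zeta^{w(f)}$ in $\kappa(w)$.

For (2), suppose that $w(x)\neq w(y)$, say $w(x)<w(y)$. The centre of $w$ on the blowup of the closed point is then a $k$-rational point with parameters $x,y/x$. Passing to this point and these parameters does not change the quantity $A_S(w)-w(x)-w(y)$. By Euclid's algorithm, we eventually reach a point with parameters $x',y'$ that are Laurent monomials in $x,y$ and satisfy $w(x')=w(y')$.

Blow up once more. If $w$ is the new exceptional curve, then it is monomial. Otherwise its centre is a closed point of that curve, cut out by an irreducible polynomial over $k$ in $t=y'/x'$. As $t$ is an eigenvector with $w(t)=0$, it is $\sigma$-invariant by (1). Lifting the coefficients of the polynomial to invariants, we get an invariant $f$ such that $x',f$ are regular parameters of the local ring $S'$ at the centre. Since $w(f)>0$, part (1) gives $w(f)\geq r$. Applying \eqref{eq:lc} to $S'$, we find
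$$A_S(w)-w(x)-w(y)=A_{S'}(w)-w(x')\geq w(f)\geq r.\qedhere$$
\end{proof}

\begin{lemma}\label{lem:bounds}
Suppose that $\bar B$ is simple, and let $w$ be exceptional.
\begin{enumerate}
\item If $w$ is $G$-invariant, then $r_w=1$.
\item We have $A_S(w)>r_w$.
\item If $x\in\fn\setminus\fn^2$ generates a $G$-stable ideal, then $A_S(w)\geq w(x)+r_w$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $r_w=1$, everything follows from \eqref{eq:lc}. Suppose that $r=r_w>1$, and let $\sigma\in I_w$ have order $r$. By Proposition~\ref{prop:count}, $\sigma$ is not $c$-regular, so some $\gamma\in G$ fixes $\sigma$ under $\star$ but moves its lifts. Proposition~\ref{prop:ram}(2) shows that $\gamma\notin G_w$. Thus $w':=\gamma w$ is different from $w$, which proves (1).

We have $A_S(w')=A_S(w)$. By Proposition~\ref{prop:ram}(1), we also have $\sigma\in I_{w'}$ and $\theta_{w'}(\sigma)=\theta_w(\sigma)$. If $x,y$ are regular parameters that are eigenvectors of $\sigma$, Lemma~\ref{lem:monomial}(1) therefore gives
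\begin{equation}\label{eq:congruence}
w(x)\equiv w'(x),\qquad w(y)\equiv w'(y)\pmod r.
\end{equation}

Suppose that $A_S(w)\leq r$. Then $w$ and $w'$ are both monomial by Lemma~\ref{lem:monomial}(2), and by \eqref{eq:lc} all four numbers in \eqref{eq:congruence} lie strictly between $0$ and $r$. Hence $w=w'$. This contradiction proves (2).

In (3), projecting $x$ to the appropriate eigenspace of $\sigma$ gives another generator of the same ideal. So we may take $x$ as our first parameter. As the ideal is $G$-stable, $w'(x)=w(x)$. If $A_S(w)<w(x)+r$, then $w$ and $w'$ are again both monomial, and $w(y),w'(y)$ lie strictly between $0$ and $r$. Once more we reach the contradiction $w=w'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
If (1) and (2) hold, then \eqref{eq:terminal} follows from Lemma~\ref{lem:bounds}(2) when all $g_\fp=1$, and from Lemma~\ref{lem:bounds}(3) with $x=f_\fp$ otherwise.

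Conversely, let $(\beta,g_\fp)$ be terminal, and suppose that $\bar B$ is not simple. By Proposition~\ref{prop:count} there is a $c$-regular element $\sigma$ of order $r>1$. Proposition~\ref{prop:ram} shows that
\begin{equation}\label{eq:rdivides}
r\text{ divides }r_w\text{ whenever }\sigma\in I_w.
\end{equation}
Choose regular parameters $x,y$ that are eigenvectors of $\sigma$. If one of them, say $y$, is invariant, then $\sigma$ acts trivially on $S/(x)$. So $\sigma\in I_w$ for the valuation $w$ of the prime $(x)$. But $r_w=1$ because $S$ is adapted, contradicting \eqref{eq:rdivides}.

The eigenvalues are therefore $\zeta^a,\zeta^b$, with $\zeta$ a primitive $r$-th root of unity and $0<a,b<r$. Replacing $\zeta$ by $\zeta^{-1}$ changes $(a,b)$ to $(r-a,r-b)$, so we may assume that $a+b\leq r$. As $\gcd(a,b)$ is prime to $r$, we may then replace $\zeta$ by $\zeta^{\gcd(a,b)}$ and assume also that $a,b$ are coprime. Let $w$ be the monomial divisor with weights $(a,b)$. The element $\sigma$ preserves $w$ and acts trivially on $k(x^b/y^a)$, so $\sigma\in I_w$. Hence
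$$A_S(w)=a+b\leq r\leq r_w,$$
contradicting \eqref{eq:terminal}. This proves (1).

Now apply \eqref{eq:terminal} to the $\fn$-adic valuation $w=\ord_\fn$. Here $A_S(w)=2$, and $r_w=1$ by Lemma~\ref{lem:bounds}(1). Thus $\sum_\fp(1-1/g_\fp)\ord_\fn(f_\fp)<1$. Each prime with $g_\fp>1$ contributes at least $\frac12\ord_\fn(f_\fp)$ to this sum, and (2) follows.
\end{proof}

\section{Terminal orders, general case}\label{sec:structure}

We can now assemble the structure theorem. Afterwards we look at the groups that occur and give some examples.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We start with (2). If $\beta$ is the class of a regular local order $\Delta$, take $S,c$ from Theorem~\ref{thm:cover}. By Lemmas~\ref{lem:divides} and~\ref{lem:local}(1), $B=S*_cG$ is a full matrix algebra over $\Delta$, so $\bar B$ is simple. Conversely, a crossed product of the stated kind has global dimension two by Lemma~\ref{lem:Maschke}, and Lemma~\ref{lem:local}(2) applies.

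We turn to (1). Under either of the two conditions to be compared, Theorem~\ref{thm:cover} supplies $S$ and $c$. Moreover $\bar B$ is simple: by Theorem~\ref{thm:criterion} if $\Lambda$ is terminal, and by the previous paragraph otherwise. So in both cases $B\simeq M_r(\Delta)$ for a regular local order $\Delta$, which is determined by $\beta$.

We compare the non-zero reflexive two-sided ideals of $B$ and $\Delta$. By (O2) and Lemma~\ref{lem:divides}, those of $B$ are the ideals $xB$ with $x$ a product of elements $f_\fp$. Those of $\Delta$ are free of rank one, so have the form $z\Delta$. Here $z^{-1}\Delta z\subseteq\Delta$, and maximality forces equality, so $z$ is normal. Conversely, every non-zero normal element generates such an ideal. Since $(\rad B)^i=\fn^iB$, for corresponding ideals $xB$ and $z\Delta$ we have
$$z\in\rad\Delta\setminus(\rad\Delta)^2\iff x\in\fn\setminus\fn^2.$$
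When this holds, $x$ is prime, so it is a single $f_\fq$. Then $\Delta/z\Delta$ is supported on $C_\fq$ and $z$ generates $\rad\Delta_\fq$. Also $B/xB=(S/xS)*_cG$ is hereditary by Lemma~\ref{lem:Maschke}, and hence so is $\Delta/z\Delta$. Thus $z$ satisfies the hypotheses of Theorem~\ref{thm:CI}.

Suppose that $\Lambda$ is terminal. If all $g_\fp=1$, then $\Lambda$ is maximal, so $\Lambda\simeq M_n(\Delta)$. If not, Theorem~\ref{thm:criterion} shows that exactly one prime $\fq$ has $d=g_\fq>1$, and that $f_\fq\notin\fn^2$. Let $z$ correspond to $f_\fq$. Theorem~\ref{thm:CI} gives $\Lambda\simeq M_n(\Delta_d(z))$. In both cases $\Lambda$ has global dimension two.

Conversely, Theorem~\ref{thm:CI} and the comparison above show that $M_n(\Delta)$ and $M_n(\Delta_d(z))$ satisfy condition (2) of Theorem~\ref{thm:criterion}. They are therefore terminal.
\end{proof}

Simplicity of $\bar B$ is a strong restriction on the group $I\subset GL(\fn/\fn^2)$, and hence on the singularity of the centre.

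\begin{proposition}\label{prop:groups}
Let $S*_cG\simeq M_r(\Delta)$ be as in Theorem~\ref{thm:main}(2), and let $n=\deg\Delta$. Then the simple $\bar B$-module has dimension $n$ over $k$, the order of $I$ divides $n^2$, and $I$ has an abelian subgroup of index at most two. In particular, $I$ is abelian if $n$ is odd.
\end{proposition}
\begin{proof}
Let $W$ be the simple module. Then $\bar B\simeq W^r$ and $|G|=rn$, so $\dim_kW=n$. For the other claims we may enlarge $S$ so that Assumption~\ref{ass:large} holds. The crossed product stays maximal by Lemma~\ref{lem:divides}, so it is still a matrix algebra over $\Delta$.

Let $H\subseteq I$ be normal in $G$. As $\bar B$ is free over $k_c[H]$, every simple $k_c[H]$-module occurs in $W$. By Clifford's theorem these modules are conjugate, so they have a common dimension and multiplicity. For $H=I$, say there are $t$ of them, of dimension $l$. Then $tl$ divides $n$, so $|I|=tl^2$ divides $n^2$.

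Let $Z\subseteq I$ be the cyclic subgroup acting by scalars on $\fn/\fn^2$. Take $H$ to consist of those $\sigma\in I$ for which $u_\sigma$ centralises $k_c[Z]$. Then $I/H$ embeds in $\Hom(Z,k^\times)$, so it is cyclic. Over an algebraic closure $\bar k$, the class of $c|_H$ is inflated from $H/Z\subset PGL_2(\bar k)$. The group $H/Z$ is cyclic, dihedral, $A_4$, $S_4$ or $A_5$, and in each case $H^2(H/Z,\bar k^\times)$ is generated by the class of the extension $GL_2\to PGL_2$. This class vanishes on $H$. Hence $\bar k_c[H]$ is the group algebra of $H$, and all its simple modules have the dimension of the trivial one. So $H$ is abelian and $H/Z$ is cyclic. Finally, $I/Z$ is a metacyclic group on the same list, so it is cyclic or dihedral. The preimage of a cyclic subgroup of index at most two is abelian.
\end{proof}

\begin{example}
Suppose that $\ell$ is invertible and that $\zeta\in R$ is a primitive $\ell$-th root of unity. Let $S$ be a regular cover with group $G=\langle\sigma,\tau\rangle\simeq(\bZ/\ell)^2$, and define $c$ by $u_\sigma^\ell=u_\tau^\ell=1$ and $u_\sigma u_\tau=\zeta u_\tau u_\sigma$. If $I=G$, then $\bar B\simeq M_\ell(\kappa)$. If $I=\langle\sigma\rangle$, then $\tau$ permutes the factors of $k_c[I]$ transitively. In both cases $B$ is terminal. Up to Morita equivalence, the first case covers the symbols of \cite{CI22} with secondary ramification, and the second covers the other two families there.
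\end{example}

\begin{example}\label{eg:nonsplit}
Let $\ell$ be an odd prime, $\zeta=e^{2\pi i/\ell}$, $k=\bC(s)$ and $S=k[[x,y]]$. Let $G\simeq(\bZ/\ell)^2\rtimes\bZ/2$ be generated by the automorphisms $\sigma,\tau,\iota$ which send $(s,x,y)$ to
$$(s,\zeta x,\zeta^{-1}y),\qquad(\zeta s,x,y),\qquad(s^{-1},y,x)$$
respectively. It acts projectively on the space of complex functions on $\bZ/\ell$, with $\sigma,\tau,\iota$ acting by multiplication by a faithful character, translation, and negation of the argument. Let $c$ be the resulting cocycle.

Here $I=\langle\sigma\rangle$ and $\tau$ permutes the factors of $k_c[I]$ transitively. We obtain a terminal order $\Delta$. Since $\bar B$ has a module of dimension $\ell$ over $k$, Proposition~\ref{prop:groups} gives $\deg\Delta=\ell$. The centre is
$$R=\kappa[[a,b,t]]/(a^2-qb^2-t^\ell),\qquad\kappa=\bC(s^\ell+s^{-\ell}),\quad q=(s^\ell-s^{-\ell})^2.$$
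This is a form of the $A_{\ell-1}$ singularity in which the Galois group reverses the chain of exceptional curves. So $\Delta$ is not in the list of \cite{CI22}, even though $\kappa$ contains all roots of unity and $\Br\kappa=0$. The completeness of that list rests on \cite{CI24}, and should be read with the hypothesis made there that $\kappa$ is finite.
\end{example}

\begin{example}\label{eg:tangent}
Let the dihedral group $G$ of order $8$ act on $S=\bF_3[[x,y]]$ by signed permutations of $x,y$. Let $c$ be the $\{\pm1\}$-valued cocycle given by the dihedral group of order $16$. Then $\bar B$ is generated by $a,b$ with $a^4=-1$, $b^2=1$ and $bab=a^{-1}$. Its centre is generated by $a+a^{-1}$, whose square is $2$. Hence $\bar B\simeq M_2(\bF_9)$ is simple.

We obtain a terminal order in a division algebra of period $2$ and index $4$ over $R=\bF_3[[u,v]]$, where $u=x^2+y^2$ and $v=x^2y^2$. It is ramified on the tangent curves $v=0$ and $u^2=4v$. That terminal ramification need not have normal crossings was first observed in \cite{CI24}.
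\end{example}

We end with a global consequence.

\begin{corollary}\label{cor:resolution}
Let $V$ be an arithmetic surface in the sense of \cite{CI24}, and let $\beta$ be a Brauer class of its function field whose order is prime to all residue characteristics. Then there is a proper birational morphism $Y\to V$ with $Y$ normal such that every maximal order on $Y$ with class $\beta$ has stalks of global dimension at most two.
\end{corollary}
\begin{proof}
By \cite[\S5]{CI24}, for any such $\beta$ there is a model $Y$ on which $\beta$ is terminal. A maximal order on $Y$ is hereditary in codimension one. Its henselisation at a point of codimension two is a normal order. By (O2), the product $e_\fp g_\fp$ along each branch is the original ramification index, and the $e_v$ of exceptional divisors are unchanged. So this normal order is terminal. Apply Theorem~\ref{thm:main} and faithful flatness.
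\end{proof}

\section{Appendix}\label{sec:appendix}

Here we prove two auxiliary results in the generality needed above. The first adapts the Schur--Reynolds count of irreducible projective representations \cite{Rey71} to crossed products. We use the notation of Section~\ref{sec:crossed}.

\begin{proposition}\label{prop:count}
Under Assumption~\ref{ass:large}, the number of simple factors of $k*_cG$ equals the number of $\star$-orbits of $c$-regular elements of $I$. In particular, $k*_cG$ is simple if and only if $1$ is the only $c$-regular element.
\end{proposition}
\begin{proof}
We must count the $G$-orbits of simple $k_c[I]$-modules. These modules are the irreducible representations of $\tilde I$ on which each $\zeta\in\mu_{|I|}$ acts as the scalar $\zeta$. The order $N$ of $\tilde I$ is invertible and $\mu_N\subset k$, so $k$ is a splitting field. Fix an embedding $\mu_N\hookrightarrow\bC^\times$. The Brauer characters $\chi_W$ of these modules then form a basis of the space
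$$\mathcal F=\{\text{class functions }\phi\colon\tilde I\to\bC\text{ with }\phi(\zeta a)=\zeta\phi(a)\text{ for }\zeta\in\mu_{|I|}\}.$$

Let ${}^\gamma W=u_\gamma\otimes W$ be the conjugate of $W$ by $\gamma\in G$. If $a$ has eigenvalues $\lambda_i$ on $W$, then $u_\gamma au_\gamma^{-1}$ has eigenvalues $\gamma(\lambda_i)$ on ${}^\gamma W$. So $\gamma\star a$ has eigenvalues $\lambda_i$ on ${}^\gamma W$, and
$$\chi_{{}^\gamma W}(\gamma\star a)=\chi_W(a).$$
Thus the action of $G$ on $\mathcal F$ induced by $\star$ permutes the basis in the same way that $G$ permutes the simple modules. The number of orbits is therefore $\dim\mathcal F^G$.

An invariant function vanishes above any element that is not $c$-regular. Above an orbit of $c$-regular elements, it is determined by its value at one lift. This value may be chosen freely, since $I$ acts under $\star$ by conjugation and so invariant functions are automatically class functions. Hence $\dim\mathcal F^G$ is the number of such orbits.
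\end{proof}

The second result is a well-known consequence of local duality.

\begin{proposition}\label{prop:Brauer}
Let $T$ be an excellent two-dimensional normal strictly Henselian local domain with finite class group, and let $n$ be invertible in $T$. Then any $n$-torsion Brauer class of the fraction field of $T$ that is unramified at every height one prime is zero.
\end{proposition}
\begin{proof}
The punctured spectrum $U$ is a Dedekind scheme, so the class lies in $H^2(U,\mathbb G_m)[n]$. Gabber's local duality theorem \cite[Expos\'e~XVII, Th\'eor\`eme~0.2]{ILO14}, applied to the derived direct image of $\mu_n$ from $U$, gives a perfect pairing of finite groups
$$H^1(U,\mu_n)\times H^2(U,\mu_n)\longrightarrow H^3(U,\mu_n^{\otimes2})\simeq\bZ/n.$$
Since $T^\times$ is $n$-divisible, the Kummer sequence gives $H^1(U,\mu_n)\simeq(\Cl T)[n]$ and an exact sequence
$$0\to\Cl T/n\Cl T\to H^2(U,\mu_n)\to H^2(U,\mathbb G_m)[n]\to0.$$
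As $\Cl T$ is finite, $(\Cl T)[n]$ and $\Cl T/n\Cl T$ have the same order. So the first two groups in the sequence have the same order, and the third vanishes.
\end{proof}

\end{document}
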